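\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\ot{\omega^\theta}
\def\ur{u^r}
\def\ut{u^\theta}
\def\uz{u^z}
\let\ve=\varepsilon
\let\pa=\partial
\let\wt=\widetilde
\let\f=\frac
\def\dive{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\R{\mathbb R}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp decay of axisymmetric flows]
{Sharp long-time decay of axisymmetric Navier-Stokes flows with swirl in critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider axisymmetric suitable weak solutions of the Navier-Stokes equations whose initial azimuthal vorticity is a finite measure on the half-plane $\Omega$ and whose initial swirl lies in $L^2(\Omega)$. We prove that they become regular, and that $\|\ot(t)\|_{L^1(\Omega)}+\|\ut(t)\|_{L^2(\Omega)}^2$ tends to zero at an explicit and optimal rate. No smallness, regularity or further integrability is assumed. The estimate holds outside finitely many dyadic time intervals, whose number is at most linear in the size of the data, and it holds in the mean on every dyadic interval.
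\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the decay, in scaling invariant norms, of large solutions to
\begin{equation}\label{NS}
\pa_t u+u\cdot\nabla u-\Delta u+\nabla P=0,\qquad \dive u=0,\qquad (t,x)\in(0,\infty)\times\R^3.
\end{equation}
All velocity fields are axisymmetric: in cylindrical coordinates, $u=\ur e_r+\ut e_\theta+\uz e_z$ with components independent of $\theta$. The meridional part $\wt u=\ur e_r+\uz e_z$ is divergence-free, and its curl is $\ot e_\theta$ with $\ot=\pa_z\ur-\pa_r\uz$. On the half-plane $\Omega=\{(r,z):r>0\}$ one has
\begin{equation}\label{otut}
\left\{\begin{aligned}
&\pa_t\ot+\wt u\cdot\nabla\ot-\bigl(\pa_r^2+\pa_z^2+\f1r\pa_r-\f1{r^2}\bigr)\ot=\f{\ur\ot}r+\f{\pa_z|\ut|^2}r,\\
&\pa_t\ut+\wt u\cdot\nabla\ut-\bigl(\pa_r^2+\pa_z^2+\f1r\pa_r-\f1{r^2}\bigr)\ut=-\f{\ur\ut}r.
\end{aligned}\right.
\end{equation}
The spaces $L^p(\Omega)$ are taken with respect to $drdz$, whereas $L^p$ stands for $L^p(\R^3)$. The norms $\|\ot\|_{L^1(\Omega)}$ and $\|\ut\|_{L^2(\Omega)}$ are invariant under the scaling of \eqref{NS}.

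When $\ut=0$, global regularity goes back to Ladyzhenskaya \cite{La} and to Ukhovskii and Yudovich \cite{UY}. In that case Gallay and \v{S}ver\'ak \cite{GS} proved that $\|\ot(t)\|_{L^1(\Omega)}\to0$ if $\ot_0$ belongs to $L^1(\Omega)$ or is a finite measure with small atomic part. They obtained the rate $t^{-1}$ for non-negative data with finite impulse. Finer expansions for localized data without swirl are due to Vila \cite{Vi} and to Seis and Winkler \cite{SW}. Vortex filaments of any strength were treated by Feng and \v{S}ver\'ak \cite{FS}.

For large swirl, global regularity is not known. Liu and Zhang \cite{LZ} studied \eqref{otut} in critical spaces under smallness conditions. The result closest to ours is that of Liu \cite{Liu}, an axisymmetric counterpart of a theorem of Gallagher, Iftimie and Planchon \cite{GIP}. He assumes that
\begin{equation}\label{Liuhyp}
\ot_0\in L^1(\Omega)\cap L^{\f32},\qquad \ut_0\in L^2(\Omega),\qquad r\ut_0\in L^\infty,
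\end{equation}
and that the solution never develops a singularity. He then shows that $\|\ot(t)\|_{L^1(\Omega)\cap L^{3/2}}$ and $\|\ut(t)\|_{L^2(\Omega)}$ tend to zero, without a rate.

We remove the regularity assumption and the conditions $\ot_0\in L^{3/2}$ and $r\ut_0\in L^\infty$, we admit measures, and we determine the rate. Let $\ot_0$ be a finite signed measure on $\Omega$ and let $\ut_0\in L^2(\Omega)$. Put
$$q=|\ot|+|\ut|^2,\qquad N(t)=\int_\Omega q(t)\,drdz=\|\ot(t)\|_{L^1(\Omega)}+\|\ut(t)\|_{L^2(\Omega)}^2,$$
$$\mu_0=|\ot_0|+|\ut_0|^2drdz,\qquad N_0=\mu_0(\Omega),\qquad
\Lambda(t)=\int_\Omega\bigl(1-e^{-\f{r^2}{4t}}\bigr)\,d\mu_0.$$
Such data need not have locally finite energy. For positive times we measure the energy in $L^2(\psi)=L^2(\R^3;\psi\,dx)$, where $\psi=(1+r^2)^{-5/8}$.

\begin{defi}\label{def}
An axisymmetric field $u$ is a weak solution with data $(\ot_0,\ut_0)$ if:
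\begin{itemize}
\item[(a)] $u:(0,\infty)\to L^2(\psi)$ is weakly continuous, and $\nabla u\in L^2_{\rm loc}((0,\infty);L^2(\psi))$;
\item[(b)] with $P=\sum R_iR_j(u^iu^j)$, where $R_i$ are the Riesz transforms, \eqref{NS} and
$$\pa_t|u|^2-\Delta|u|^2+2|\nabla u|^2+\dive\bigl((|u|^2+2P)u\bigr)\leq0$$
hold in the sense of distributions for $t>0$;
\item[(c)] $(\ot,\ut)(t)\to(\ot_0,\ut_0)$ in $\mathcal D'(\Omega)$ as $t\to0$, and $\limsup_{t\to0}N(t)\leq N_0$.
\end{itemize}
\end{defi}

Section \ref{secbasic} explains why $P$ and $N(t)$ are well defined. Appendix \ref{app} shows that a weak solution exists for all such data. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C_*$ with the following property. Let $\ot_0$ be a finite measure on $\Omega$ and let $\ut_0\in L^2(\Omega)$. There is a set $\Sigma$, depending only on the data and covered by at most $C_*N_0$ intervals $[2^j,2^{j+1}]$, $j\in\mathbb Z$, such that every weak solution satisfies:
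\begin{itemize}
\item[(i)] At any time $t\in(0,\infty)\setminus\Sigma$ there is no singular point\footnote{A point is singular if $u$ is unbounded in each of its space-time neighborhoods.}, and
\begin{equation}\label{decay}
N(t)\leq(1+N_0)^{C_*}\Lambda(t).
\end{equation}
In particular $u$ is regular for large $t$, and $\|\ot(t)\|_{L^1(\Omega)}+\|\ut(t)\|_{L^2(\Omega)}\to0$.
\item[(ii)] For every $T>0$,
\begin{equation}\label{mean}
\f1T\int_T^{2T}N(t)\,dt\leq(1+N_0)^{C_*}\Lambda(T).
\end{equation}
\item[(iii)] As $t\to\infty$,
\begin{equation}\label{circ}
\int_\Omega\ot(t)\,drdz=\int_\Omega\bigl(1-e^{-\f{r^2}{4t}}\bigr)\,d\ot_0+o(\Lambda(t)).
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
The rate is optimal. For every $\ot_0\geq0$, with $\ut_0=0$, \eqref{circ} gives $N(t)\geq(1-o(1))\Lambda(t)$. For general data and $0\leq\alpha\leq2$, \eqref{decay} gives
$$N(t)\leq(1+N_0)^{C_*}\,t^{-\f\alpha2}\int_\Omega r^\alpha\,d\mu_0,\qquad t\notin\Sigma,$$
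with no sign condition and no localization in $z$.
\end{rmk}

\begin{rmk}
The global strong solutions of \cite{Liu} satisfy Definition \ref{def}. Condition (a) follows from the bounds in Section 3 of \cite{Liu}, since $\psi\leq\min(1,r^{-1})$ and $\|\wt u\|_{L^2(\Omega)}\lesssim\|\ot\|_{L^{3/2}}$ by \cite[Proposition 2.4]{GS}. Conditions (b) and (c) hold because these are mild solutions, smooth for $t>0$ and continuous at $t=0$.

We do not prove uniqueness of weak solutions. Nor do we prove that $\Sigma$ can be dropped from (i), which would settle the axisymmetric regularity problem.
\end{rmk}

The other critical norms decay as well. The last assertion below recovers the remaining conclusions of \cite{Liu} under weaker hypotheses.

\begin{cor}\label{cor}
There is $t_*\geq0$, depending only on the data, such that every weak solution satisfies, for $t>t_*$ and $p\in[1,\infty]$,
\begin{equation}\label{Lp}
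t^{1-\f1p}\bigl(\|\ot(t)\|_{L^p(\Omega)}+\|\ut(t)\|^2_{L^{2p}(\Omega)}\bigr)+t^{\f12}\|\wt u(t)\|_{L^\infty}\lesssim(1+N_0)^{C_*}\Lambda(t).
\end{equation}
If in addition $\ot_0\in L^{3/2}$, then $t^{1-\f3{2\ell}}\|\ot(t)\|_{L^\ell}\to0$ as $t\to\infty$ for all $\ell\in[\f32,\infty]$.
\end{cor}

The proof does not split the solution as in \cite{Liu}. It starts from the fact that $q$ is a subsolution of the swirl-free vorticity equation, up to the error $3q|\ur|/r$. This is a pointwise form of the observation in \cite{Liu} that the dissipation of $\ut$ controls the source of $\ot$. Against weights vanishing quadratically on the axis, the error is controlled by the energy, even across singularities; compare Constantin's $L^1$ bound for the vorticity \cite{Co}. Conversely, we bound the energy at one scale by the mass of $q$, the dissipation, and a small multiple of the energy at a smaller scale. An induction on scales closes these estimates for data of any size.

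Energy estimates with weights depending only on $r$ are taken from Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. The passage from small scaled energy to regularity follows \cite{CKN}, and is used in \cite{BT,KMT} for data of locally finite energy.

\smallskip
\noindent{\bf Notations:} Constants $C$, and those implied by $\lesssim$, are absolute unless a dependence is indicated. Integrals over $\Omega$ are with respect to $drdz$ when no measure is written. We fix a smooth $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We write $\dive_*V=\pa_rV^r+\pa_zV^z$ and $\Phi(r)=r^2(1+r^2)^{-21/20}$. For $R>0$,
$$E_R=\f1R\int_{\R^3}|u|^2\psi\bigl(\f xR\bigr)dx,\qquad D_R=\f1R\int_{\R^3}|\nabla u|^2\psi\bigl(\f xR\bigr)dx,$$
$$\cF_R(t)=\int_0^t\!\!\int_\Omega q\,\f{|\ur|}r\min\bigl(1,\f{r^2}{R^2}\bigr),\qquad
n(R)=\int_\Omega\min\bigl(\f rR,\f Rr\bigr)^{\f1{10}}d\mu_0.$$
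The index is omitted when $R=1$. The scaling $u\mapsto Ru(R^2t,Rx)$ preserves Definition \ref{def} and $N_0$, and reduces statements at scale $R$ to $R=1$. We often use that $|\ur|/r$ and $|\ut|/r$ are bounded by $|\nabla u|$.

\section{Preliminary lemmas}

\subsection{Estimates for the Biot-Savart law}
Let $\Gamma$ be the circle $\{r=\bar r,\ z=\bar z\}$, and let $d=|(r,z)-(\bar r,\bar z)|$ be the distance from $x$ to $\Gamma$. Put
$$G(x;\bar r,\bar z)=\f1{4\pi}\oint_\Gamma\f{e_\theta(y)\times(x-y)}{|x-y|^3}\,d\ell(y).$$
A ball of radius $s$ contains a length at most $2\pi s$ of $\Gamma$. Therefore
\begin{equation}\label{circle}
\oint_\Gamma(|x-y|+\sigma)^{-k}d\ell(y)\lesssim(d+\sigma)^{1-k},\qquad k=2,3,\quad\sigma\geq0,
\end{equation}
and $|G|+d|\nabla G|\lesssim d^{-1}$. If $d\geq4\bar r$, then $\oint_\Gamma e_\theta\,d\ell=0$ and the mean value theorem improve this bound to $\bar r^2d^{-3}$. As $|G^r|/r\leq|\nabla G|$, we obtain the following variant of the kernel bounds in \cite{FS,GS}:
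\begin{equation}\label{kernel}
|G|+\max(r,d)\f{|G^r|}r\lesssim\f1d\min\bigl(1,\f{\bar r^2}{d^2}\bigr).
\end{equation}

The next inequality is logarithmic, in the spirit of Brezis and Gallou\"et \cite{BG}.

\begin{lem}\label{lemlog}
Let $u$ be axisymmetric and divergence-free, with $u,\nabla u\in L^2(\psi)$. For $0<\rho\leq1$ let $Q_\rho=\int_{\{r>\rho\}}q\,(1+r)^{-1/10}drdz$. There is an absolute constant $C_1$ such that
\begin{equation}\label{log}
E\leq C_1\Bigl(\rho E_\rho+(Q_\rho+Q_\rho^2)\log\f1\sigma+\sigma^2D\Bigr),\qquad0<\sigma\leq\f12.
\end{equation}
If moreover $\ot$ is locally bounded in $\Omega$ and $\int_\Omega q\Phi<\infty$, then
\begin{equation}\label{BS}
\wt u(x)=\int_\Omega G(x;\bar r,\bar z)\,\ot(\bar r,\bar z)\,d\bar rd\bar z.
\end{equation}
\end{lem}

\begin{proof}
We may assume $Q_\rho<\infty$. Let $\chi(r)=\zeta(r/\rho)$ and $g(r,z)=\int_r^\infty\chi'(s)\uz(s,z)\,ds$. Then $\curl(\chi\wt u+ge_z)=\chi\ot e_\theta$. The function $g$ vanishes for $r\geq2\rho$, and $|g|^2\lesssim\rho^{-2}\int_\rho^{2\rho}|\uz|^2s\,ds$. Hence the Leray projection $u_{\rm in}$ of $\chi\wt u+ge_z$ satisfies
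\begin{equation}\label{uin}
\|u_{\rm in}\|_{L^2}^2\lesssim\int_{\{r<2\rho\}}|u|^2dx\lesssim\rho E_\rho.
\end{equation}
Let $f=(1-\chi)\ot$ and $u_{\rm out}=\int_\Omega Gf\,d\bar rd\bar z$. This is the Biot-Savart integral of the divergence-free field $fe_\theta$, so $|u_{\rm out}|\lesssim|x|^{-2}*|f|$.

The values of $\psi$ at points less than $1$ apart are comparable. By Young's inequality, the part $|x|<\sigma$ of the kernel thus contributes at most $C\sigma D^{1/2}$ to $\|u_{\rm out}\|_{L^2(\psi)}$. By \eqref{circle}, the other part is pointwise at most $C\int_\Omega(d+\sigma)^{-1}|f|\,d\bar rd\bar z$. Integrating first in $z$, we find
$$\Bigl\|\f1{d+\sigma}\Bigr\|_{L^2(\psi)}^2\lesssim\int_0^\infty\f{(1+r)^{-\f14}}{|r-\bar r|+\sigma}\,dr
\lesssim(1+\bar r)^{-\f14}\log\f{2+\bar r}\sigma\lesssim(1+\bar r)^{-\f15}\log\f1\sigma.$$
Minkowski's inequality now yields $\|u_{\rm out}\|^2_{L^2(\psi)}\lesssim Q_\rho^2\log\f1\sigma+\sigma^2D$.

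The field $\wt u-u_{\rm in}-u_{\rm out}\in L^2(\psi)$ has zero divergence and curl, so it is harmonic. Its mean over a ball of radius $L$ with fixed center is $O(L^{-7/8})$, so it vanishes. Finally $\int|\ut|^2\psi\,dx\lesssim\rho E_\rho+Q_\rho$. This proves \eqref{log}.

As $\rho\to0$, we have $\rho E_\rho\to0$, hence $u_{\rm in}\to0$ in $L^2$. Formula \eqref{BS} follows by dominated convergence, since \eqref{kernel} gives $|G|\leq C_r\Phi(\bar r)$ for $d\geq r/2>0$.
\end{proof}

Splitting \eqref{BS} at $d=\lambda$ and using \eqref{kernel}, we get for $\f14\leq r\leq\f54$ and $0<\lambda\leq1$
\begin{equation}\label{BSloc}
|\wt u(r,z)|\lesssim\lambda\sup_{\{d\leq\lambda\}}q+\f1\lambda\int_\Omega q\Phi.
\end{equation}

\subsection{Basic properties of weak solutions}\label{secbasic}
Let $F=\int|u|^3\psi^{3/2}dx$. We have $|\nabla\psi|\lesssim\psi^{3/2}\leq\psi$ and $|\Delta\psi|\lesssim\psi$. The weight $\psi^{3/2}$ is comparable to $(1+r)^{-15/8}$ and $\f{15}8<2$, so it belongs to the Muckenhoupt class $A_1$. The Riesz transforms are therefore bounded on $L^{3/2}(\psi^{3/2})$, see \cite[Chapter V]{St}. With the Sobolev inequality for $\psi^{1/2}u$, this gives
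\begin{equation}\label{FP}
F\lesssim E^{\f34}(E+D)^{\f34},\qquad\int_{\R^3}|P|^{\f32}\psi^{\f32}dx\lesssim F.
\end{equation}
Since $\min(1,r^{-2})\lesssim\psi^{3/2}$, we also have
\begin{equation}\label{flux}
\int_\Omega q|u|\min(r,r^{-1})\lesssim E^{\f12}D^{\f12}+F.
\end{equation}

Test the local energy inequality with $\psi\,\zeta(|x|/L)$ and let $L\to\infty$. The gradients of these functions are $O(\psi^{3/2})$ and their Laplacians are $O(\psi)$, uniformly for $L\geq1$. We get $E'+2D\leq C(E+F)$, and then by \eqref{FP}
\begin{equation}\label{energy}
E'+D\leq C(E+E^3)\quad\text{in }\mathcal D'(0,\infty).
\end{equation}
So $E$ agrees almost everywhere with a function of locally bounded variation whose derivative has non-positive singular part. By weak continuity $E$ is lower semicontinuous. A continuous upper bound for $E$ that holds almost everywhere thus holds everywhere.

We use three classical facts on suitable weak solutions, see \cite{CKN,Lin,ESS,Se}.
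\begin{itemize}
\item The singular set has zero one-dimensional parabolic Hausdorff measure.
\item All spatial derivatives of $u$ are bounded near a regular point.
\item ($\ve$-regularity) If the integral of $|u|^3+|P|^{3/2}$ over $(-1,0)\times B_1$ is below an absolute constant, then $|u|+|\nabla u|\leq C$ on $(-\f14,0)\times B_{1/2}$.
\end{itemize}
By the first fact and the symmetry, singular points lie on the axis. By the second fact and \eqref{otut}, $\ot$ and $\ut$ are locally Lipschitz in $(0,\infty)\times\Omega$, together with their spatial derivatives. In particular $N(t)\in[0,\infty]$ is defined for each $t>0$.

Condition (c) gives $\mu_0(O)\leq\liminf_{t\to0}\int_Oq(t)$ for every open $O\subset\Omega$, and $N(t)\to N_0$. By the portmanteau theorem $q(t)\,drdz\to\mu_0$ narrowly, that is, against bounded continuous functions on $\Omega$. By tightness, $\ot(t)\to\ot_0$ narrowly too.

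\subsection{A scalar inequality}
Let $\cL f=\pa_tf+\dive_*(\wt uf)-(\pa_r^2+\pa_z^2)f-\pa_r(f/r)$. Since $\dive_*\wt u=-\ur/r$, the system \eqref{otut} gives
$$\cL\ot=\f{2\ut\pa_z\ut}r,\qquad\cL|\ut|^2=-3\f{\ur}r|\ut|^2-\f{|\ut|^2}{r^2}-2|\nabla\ut|^2.$$
We apply Kato's inequality to the first equation, and absorb its right side by the last two terms of the second. The result is
\begin{equation}\label{sub}
\cL q\leq3\f{|\ur|}r\,q\quad\text{in }\mathcal D'((0,\infty)\times\Omega).
\end{equation}

\begin{lem}\label{lemdual}
Let $\phi(s,r)\geq0$ be smooth on $[0,t]\times[0,\infty)$, with $\pa_s\phi$ bounded and
\begin{equation}\label{adm}
\phi\leq C_\phi\min(1,r^2),\qquad r|\pa_r\phi|\leq2\phi,\qquad\pa_s\phi+\pa_r^2\phi-\f1r\pa_r\phi\leq0.
\end{equation}
Then every weak solution satisfies
\begin{equation}\label{dual}
\int_\Omega q(t)\phi(t)\leq\int_\Omega\phi(0)\,d\mu_0+5\int_0^t\!\!\int_\Omega q\f{|\ur|}r\phi.
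\end{equation}
If the last relation in \eqref{adm} is an equality and the right side of \eqref{dual} is finite, then
\begin{equation}\label{signed}
\int_\Omega\ot(t)\phi(t)=\int_\Omega\phi(0)\,d\ot_0+\int_0^t\!\!\int_\Omega\ot\ur\pa_r\phi.
\end{equation}
\end{lem}

\begin{proof}
Test \eqref{sub} on $[s_0,t]$, $s_0>0$, with $\phi\xi$, where $\xi=(1-\zeta(r/\epsilon))\zeta(|x|/L)$. By \eqref{adm}, the terms in which $\xi$ is not differentiated are bounded by the last term of \eqref{dual}. The other terms are bounded by a multiple of the integral of
$$q\phi\bigl(|\pa_r^2\xi|+|\pa_z^2\xi|+r^{-1}|\pa_r\xi|+|u||\nabla\xi|\bigr).$$

Fix $L\geq1$. Derivatives of $\zeta(r/\epsilon)$ are supported in $\epsilon\leq r\leq2\epsilon$, where $\phi=O(\epsilon^2)$. At each time they contribute at most a constant times
$$\int_{-2L}^{2L}\!\int_\epsilon^{2\epsilon}q(1+r|u|)\,drdz\lesssim
\Bigl(L\int_{\{r<2\epsilon\}}|\nabla u|^2dx\Bigr)^{\f12}+\int_{\{r<2\epsilon\}}\bigl(|\nabla u|^2+|u|^2+|u|^3\bigr)dx.$$
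This tends to zero in $L^1(s_0,t)$ as $\epsilon\to0$. Derivatives of $\zeta(|x|/L)$ then contribute at most a constant times
$$\int_{\{L\leq|x|\leq2L\}}q\min(1,r^2)\Bigl(\f1{L^2}+\f{|u|}L\Bigr)drdz
\lesssim\f{D^{\f12}}{L^{\f78}}+\f E{L^{\f74}}+\int_{\{|x|\geq L\}}q|u|\min(r,r^{-1})\,drdz.$$
By \eqref{flux}, this tends to zero in $L^1(s_0,t)$ as $L\to\infty$. Letting finally $s_0\to0$ and using narrow convergence, we obtain \eqref{dual}.

The same argument applied to $\cL\ot=\pa_z|\ut|^2/r$ gives \eqref{signed}. As $\phi$ does not depend on $z$, the source contributes only $-\int_\Omega r^{-1}|\ut|^2\phi\,\pa_z\xi=O(E/L)$.
\end{proof}

We shall use two weights. The first is $e^{-Cs}\Phi(r)$, which satisfies \eqref{adm} because $r|\Phi'|\leq2\Phi$ and $|\Phi''-\Phi'/r|\lesssim\Phi$. Since $\Phi\leq\min(r,r^{-1})^{1/10}$, it gives
\begin{equation}\label{Phi}
\int_\Omega q(t)\Phi\lesssim n(1)+\cF(t),\qquad0<t\leq2.
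\end{equation}
The second is
$$\varphi_t(s,r)=1-\exp\Bigl(-\f{r^2}{4(t-s)}\Bigr),\qquad0\leq s<t.$$
For $t'>t$, the function $\varphi_{t'}$ satisfies \eqref{adm} on $[0,t]$, with equality in the last relation. As $t'\downarrow t$ it increases to $\varphi_t$, where we set $\varphi_t(t,r)=1$.

We also need a local bound. For $Z_0=(t_0,r_0,z_0)$ let
$$\Pi_\lambda(Z_0)=\bigl\{(t,r,z):\ t_0-\lambda^2\leq t\leq t_0,\ |(r,z)-(r_0,z_0)|\leq\lambda,\ r\geq0\bigr\}.$$

\begin{lem}\label{lemmoser}
Suppose that $t_0>\lambda^2$, that $\Pi_\lambda(Z_0)$ contains no singular point, and that $\lambda|\wt u|+\lambda^2|\ur|/r\leq A$ on this set. Then
$$q(Z_0)\leq\f{C_A\,r_0}{\lambda^2(r_0+\lambda)^3}\ \sup_{t_0-\lambda^2\leq t\leq t_0}\int_{\{|(r,z)-(r_0,z_0)|\leq\lambda\}}q(t)\,r^2\,drdz.$$
\end{lem}

\begin{proof}
As is done for $\ot/r$ in \cite{KNSS}, regard $f=q/r$ as a function on $\R^4\times\R$, radial in the first variable. By \eqref{sub},
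$$\pa_tf+\ur\pa_rf+\uz\pa_zf-\Delta_{\R^5}f\leq3A\lambda^{-2}f\quad\text{for }r>0.$$
Near regular points $f$ and $\nabla f$ are bounded, so the inequality extends across the axis, which has codimension four. Moser's local maximum principle for subsolutions with bounded coefficients \cite[Chapter VI]{Lie} gives $f(Z_0)\leq C_A\lambda^{-5}\sup_t\int_Bf(t)$, where $B\subset\R^5$ is the corresponding ball of radius $\lambda$. The angular variables of the points of $B$ fill a subset of $\mathbb S^3$ of measure at most $C\lambda^3(r_0+\lambda)^{-3}$. The lemma follows by using polar coordinates in $\R^4$.
\end{proof}

\section{The proof of the uniform estimates at each scale}

From now on $u$ is a weak solution. The function $n$ tends to zero at $0$ and at $\infty$, and
\begin{equation}\label{env}
n(R)\leq N_0,\qquad n(\kappa R)\leq\max(\kappa,\kappa^{-1})^{\f1{10}}n(R),\qquad\int_0^\infty n(R)\f{dR}R=20N_0.
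\end{equation}
We first bound the energy at all scales. We then derive pointwise bounds at the scales where $n$ is small.

\subsection{The energy bound}
The following lemma requires no information on $E$ at $t=0$.

\begin{lem}\label{lemode}
There is $c_1\in(0,\f14)$ with the following property. Let $H>0$ and $0<\tau\leq c_1(1+H)^{-3}$. Assume that for almost every $t<\tau^2$ and all $\sigma\in(0,\f12]$,
\begin{equation}\label{hyp}
E(t)\leq\f H4\log\f1{t\sigma}+C_1\sigma^2D(t).
\end{equation}
Then for $0<t\leq\tau$,
\begin{equation}\label{concl}
E(t)\leq4H\log\f1t,\qquad\int_{t/2}^tD\leq CH\log\f1t,\qquad\cF(t)\leq Ct^{\f15}(H+H^{\f32}).
\end{equation}
\end{lem}

\begin{proof}
Let $y=e^{-E/H}$. By \eqref{energy}, the singular part of $y'$ is non-negative, and its absolutely continuous part is at least $\f yH(D-C(E+E^3))$. Consider a time $t<\tau^2$ at which $y<t$. Taking $\sigma=y$ in \eqref{hyp} gives $E\leq\f12E+C_1y^2D$. Moreover $E/H\geq1$ and $yE^2=H^2y\log^2y\leq H^2$. Hence at almost every such time
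$$y'\geq\f EH\Bigl(\f1{2C_1\tau^2}-C(1+H^2)\Bigr)\geq1,$$
provided $c_1$ is small. So $(t-y)_+$ is essentially non-increasing on $(0,\tau^2)$. Being at most $t$, it vanishes. This means $E(t)\leq H\log\f1t$ for $t\leq\tau^2$.

At time $\tau^2$ this bound equals $2H\log\f1\tau$. Since $\tau(1+H^2\log^2\tau)\lesssim c_1^{2/3}$, \eqref{energy} keeps $E$ below $4H\log\f1\tau$ on $[\tau^2,\tau]$. This proves the first bound in \eqref{concl}. The second follows by integrating \eqref{energy}. By \eqref{FP}, \eqref{flux} and H\"older's inequality,
$$\int_{t/2}^t\!\int_\Omega q|u|\min(r,r^{-1})\lesssim t^{\f12}H\log\f1t+t^{\f14}\Bigl(H\log\f1t\Bigr)^{\f32}\lesssim t^{\f15}(H+H^{\f32}).$$
Summing over dyadic intervals gives the third bound.
\end{proof}

\begin{prop}\label{propE}
There is $c_0\in(0,1)$ such that for all $R>0$ and $0<t\leq c_0R^2(1+n(R))^{-10}$,
\begin{equation}\label{ER}
E_R(t)+\int_{t/2}^tD_R\lesssim n(R)(1+n(R))\log\f{R^2}t,\qquad\cF_R(t)\leq n(R).
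\end{equation}
\end{prop}

\begin{proof}
Let $\epsilon>0$ be so small that $N(t)\leq N_0+1$ for $t\leq\epsilon^2$, and set
$$m(R)=n(R)+(N_0+1)\min(1,\epsilon/R)^{\f1{10}}.$$
This function also has the second property in \eqref{env}.

We choose absolute constants in the following order. First fix $\rho_0\in(0,\f12]$ with $16C_1\rho_0^{4/5}\leq1$. By \eqref{Phi} there is $C_2\geq1$ such that
\begin{equation}\label{Qrho}
Q_{\rho_0}(t)\leq\f{C_2}2\bigl(n(1)+\cF(t)\bigr),\qquad0<t\leq2.
\end{equation}
Put
$$H_R=4C_1C_2^2\,m(R)(1+m(R)),\qquad\tau_R=c_0(1+m(R))^{-10}.$$
Note that $H_R+H_R^{3/2}\lesssim m(R)(1+m(R))^2$. We can thus fix $c_0\leq\rho_0^3$ so small that $\tau_R\leq c_1(1+H_R)^{-3}$, and that the last bound in \eqref{concl}, with $H=H_R$ and $t\leq\tau_R$, is at most $m(R)/2$.

We claim that for every $R$ the rescaled solution $Ru(R^2t,Rx)$ satisfies \eqref{concl} on $(0,\tau_R]$ with $H=H_R$. The proposition follows from this by letting $\epsilon\to0$.

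\noindent$\bullet$ {\bf The scales $R\leq\epsilon$.} For the rescaled solution, $Q_\rho(t)\leq N_0+1\leq m(R)$ for all $\rho$ and all $t\leq1$. Letting $\rho\to0$ in \eqref{log} gives \eqref{hyp}, and Lemma \ref{lemode} proves the claim. The weights at different scales are comparable. So this case, \eqref{flux} and (a) also show that $\cF_R(t)$ is finite for all $R$ and $t$, and hence continuous in $t$.

\noindent$\bullet$ {\bf From $\rho_0R$ to $R$.} Assume the claim at scale $\rho_0R$, and normalize $R=1$. We have $H_{\rho_0}\leq\rho_0^{-1/5}H_1$ and $\rho_0^2\tau_{\rho_0}\geq\rho_0^3\tau_1\geq\tau_1^2$. Therefore
$$C_1\rho_0E_{\rho_0}(t)\leq4C_1\rho_0^{\f45}H_1\log\f{\rho_0^2}t\leq\f{H_1}4\log\f1t,\qquad t\leq\tau_1^2.$$
Let $\tau$ be the largest time in $(0,\tau_1]$ with $\cF(\tau)\leq m(1)$. For $t\leq\tau$, \eqref{Qrho} gives $Q_{\rho_0}\leq C_2m(1)$, so that $C_1(Q_{\rho_0}+Q_{\rho_0}^2)\leq H_1/4$. Hence \eqref{log} implies \eqref{hyp} for almost every $t<\tau^2$. Lemma \ref{lemode} gives \eqref{concl} on $(0,\tau]$, and in particular $\cF(\tau)\leq m(1)/2$. By continuity $\tau=\tau_1$. The claim follows for all $R$ by induction.
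\end{proof}

Let $L^2=2c_0^{-1}(1+N_0)^{10}$. We have $E_R\leq LE_{LR}$, $D_R\leq LD_{LR}$ and $\cF_R\leq L^2\cF_{LR}$. Applying \eqref{ER} at scale $LR$, we get for every $R>0$
\begin{equation}\label{crude}
\cF_R(2R^2)+\sup_{[R^2/2,\,2R^2]}E_R+\int_{R^2/2}^{2R^2}D_R\lesssim(1+N_0)^{11}.
\end{equation}
If $N_0=0$, then \eqref{ER} forces $u=0$. We assume $N_0>0$ from here on.

\subsection{Pointwise bounds where $n$ is small}
Let
$$\cC_R=\{(t,r,z):0<t\leq R^2,\ r\leq R\},\qquad W_R=\cC_R\setminus\cC_{R/2}.$$
It is essential that the next bounds are linear in $n(R)$, because we shall sum them over dyadic scales.

\begin{prop}\label{propgood}
There is $\ve_0\in(0,1]$ such that, if $n(R)\leq\ve_0$, then $u$ has no singular point in $[R^2/4,R^2]\times\R^3$, $\cF_R(R^2)\lesssim n(R)$, and
\begin{equation}\label{point}
t\,q+\sqrt t\,|\wt u|+R\sqrt t\,\f{|\ur|}r\lesssim n(R)\quad\text{on }W_R.
\end{equation}
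\end{prop}

\begin{proof}
Let $R=1$ and $n=n(1)$. Proposition \ref{propE} applies up to the time $s_1=2^{-10}c_0$. If $\ve_0$ is small, \eqref{energy} then gives $\sup_{[s_1,2]}E+\int_{s_1}^2D\lesssim n$. By \eqref{FP}, \eqref{flux} and \eqref{Phi},
\begin{equation}\label{small}
\int_{s_1}^2F\lesssim n^{\f32},\qquad\cF(2)\lesssim n,\qquad\sup_{0<t\leq2}\int_\Omega q(t)\Phi\lesssim n.
\end{equation}
In particular \eqref{BS} holds for almost every $t\leq2$. The bounds we deduce from it extend to all times by weak continuity.

\noindent$\bullet$ {\bf The region $r\leq1$, $\f14\leq t\leq1$.} By \eqref{FP}, \eqref{small} and $\ve$-regularity, $|u|+|\nabla u|\lesssim1$ for $r\leq4$ and $\f18\leq t\leq2$. This gives the assertion on singular points. Lemma \ref{lemmoser} with $\lambda=\f14$ yields $q\lesssim nr$ for $r\leq3$ and $\f14\leq t\leq1$. We insert this in \eqref{BS}, and use \eqref{kernel} together with $\bar r\leq2\max(r,d)$. For $r\leq1$ we obtain
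$$|\wt u|+\f{|\ur|}r\lesssim n\int_{\{\bar r\leq3\}}\f{\min(1,d^{-2})}d\,d\bar rd\bar z+\int_{\{\bar r>3\}}\f q{\bar r}\,d\bar rd\bar z\lesssim n.$$

\noindent$\bullet$ {\bf The region $\f12\leq r\leq1$, $0<t\leq1$.} Let $U=\{0<t\leq1,\ \f14\leq r\leq\f54\}$. Suppose that
\begin{equation}\label{if}
\Pi_{4\lambda}(Z)\subset U\quad\text{and}\quad q\leq4\lambda^{-2}\ \text{ on }\Pi_{4\lambda}(Z).
\end{equation}
Then \eqref{BSloc} gives $|\wt u|\lesssim\lambda^{-1}$ on $\Pi_{3\lambda}(Z)$. Lemma \ref{lemmoser} and \eqref{small}, followed by \eqref{BSloc} again, yield
\begin{equation}\label{then}
q\lesssim n\lambda^{-2}\ \text{ on }\Pi_{2\lambda}(Z),\qquad|\wt u|\lesssim n\lambda^{-1}\ \text{ on }\Pi_\lambda(Z).
\end{equation}

We verify \eqref{if} by a standard point selection, as in \cite{PQS}. Fix $Z_1=(t_1,r_1,z_1)$ in the region and put $\lambda_1=\sqrt{t_1}/4$. On the compact set $\Pi_{\lambda_1}(Z_1)\subset U$ define
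$$h(t,r,z)=\lambda_1-\max\bigl(\sqrt{t_1-t},\,|(r,z)-(r_1,z_1)|\bigr),$$
and let $h^2q$ attain its maximum at $Z_0$. Suppose that this maximum is at least $64$. Then $\lambda=q(Z_0)^{-1/2}\leq h(Z_0)/8$, so $h\geq h(Z_0)/2$ on $\Pi_{4\lambda}(Z_0)$. Thus \eqref{if} holds at $Z_0$, and \eqref{then} gives $1\lesssim n$. This is false if $\ve_0$ is small.

Hence $h^2q\leq64$, which implies \eqref{if} at $Z_1$ with $\lambda=\lambda_1/8$. Now \eqref{then} gives \eqref{point} at $Z_1$. The two regions cover $W_1$, so the proof is complete.
\end{proof}

\section{The proof of the decay estimates}

\subsection{The proof of \eqref{decay}}
Define
$$\Sigma=\{t>0:\ n(\sqrt t)>\ve_0\}.$$
If $[2^j,2^{j+1}]$ meets $\Sigma$, then $n(\sqrt t)\geq\ve_0/2$ on the whole interval. By \eqref{env}, at most $CN_0$ intervals do so.

Let $t\notin\Sigma$ and $R=\sqrt t$. By Proposition \ref{propgood}, there is no singular point at time $t$, and $|\ur|/r\lesssim n(R)/t$ on $\{r\leq R,\ t/4<s\leq t\}$. On the rest of $(0,t]\times\Omega$ we have $\varphi_{t'}\leq\min(1,r^2/R^2)$ for $t'>t$. So by \eqref{dual}, the function $Y(s)=\int_\Omega q(s)\varphi_{t'}(s)$ satisfies
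$$Y(s)\leq N_0+5\cF_R(R^2)+\f{Cn(R)}t\int_0^sY,\qquad s\leq t.$$
It is bounded, by \eqref{dual} and the finiteness of $\cF(t)$. Gronwall's inequality and the limit $t'\downarrow t$ give
\begin{equation}\label{almost}
N(t)\leq e^{Cn(\sqrt t)}\bigl(N_0+Cn(\sqrt t)\bigr)\lesssim N_0,\qquad t\notin\Sigma.
\end{equation}

Next we separate the scales at which the data matter from a summable tail. For $R\geq0$ let
$$\delta(R)=\sum_{j\in\mathbb Z,\ 2^j>R}n(2^j).$$
By \eqref{env}, $\delta(0)\lesssim N_0$ and $\delta(R)\to0$ as $R\to\infty$. If $\delta(0)\leq\ve_0$, let $R_*=0$ and $\cC_{R_*}=\emptyset$. Otherwise let $R_*$ be the smallest power of two with $\delta(R_*)\leq\ve_0$. Proposition \ref{propgood} applies at all scales $2^j>R_*$. Summing \eqref{point} over these scales, we find, for $R=R_*$ and for every larger power of two,
\begin{equation}\label{stretch}
\int_0^\infty g_R(s)\,ds\lesssim\delta(R),\qquad\text{where}\quad g_R(s)=\sup_{(r,z):\,(s,r,z)\notin\cC_R}\f{|\ur|}r.
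\end{equation}

If $R_*>0$, then $N_0\gtrsim1$, and H\"older's inequality gives
$$\ve_0<\delta(R_*/2)\lesssim\int_\Omega\min\bigl(1,\f r{R_*}\bigr)^{\f1{10}}d\mu_0\lesssim N_0^{\f{19}{20}}\Lambda(R_*^2)^{\f1{20}}.$$
The function $\Lambda(t)$ is decreasing and $t\Lambda(t)$ is increasing. Hence
\begin{equation}\label{lower}
\min(1,R_*^2/t)\lesssim N_0^{19}\Lambda(t),\qquad t>0.
\end{equation}
For $t<2R_*^2$ outside $\Sigma$, \eqref{almost} and \eqref{lower} give $N(t)\lesssim N_0^{20}\Lambda(t)$, which implies \eqref{decay}.

Now let $t>0$ satisfy $t\geq2R_*^2$, and let $Y$ be as above. On $\cC_{R_*}$ we have $\varphi_{t'}\leq r^2/(2t)$. By \eqref{crude} and \eqref{lower}, this region contributes to \eqref{dual} at most
$$C\f{R_*^2}t(1+N_0)^{11}\lesssim N_0^{19}(1+N_0)^{11}\Lambda(t).$$
Therefore
$$Y(s)\leq\bigl(1+CN_0^{19}(1+N_0)^{11}\bigr)\Lambda(t)+5\int_0^sg_{R_*}Y,\qquad s\leq t.$$
By \eqref{stretch}, $\int_0^\infty g_{R_*}\lesssim\min(1,N_0)$. Gronwall's inequality and the limit $t'\downarrow t$ give, for $C_*$ large enough,
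\begin{equation}\label{Y}
\sup_{0<s\leq t}\int_\Omega q(s)\varphi_t(s)\leq(1+N_0)^{C_*}\Lambda(t),\qquad t\geq2R_*^2.
\end{equation}
Taking $s=t$ completes the proof of part (i).

\subsection{The proof of \eqref{mean}}
If $T\geq2R_*^2$, then \eqref{mean} follows from \eqref{Y}. Otherwise $N_0\gtrsim1$, and by \eqref{lower} it suffices to bound the mean of $N$ by $C(1+N_0)^C$. Normalize $T=1$. We use \eqref{dual} with $\varphi_{t'}$, let $t'\downarrow t$, and integrate over $t\in[1,2]$:
$$\int_1^2N\leq N_0+5\int_0^2\!\!\int_\Omega q\f{|\ur|}r\,\bar\varphi,\qquad\bar\varphi(s,r)=\int_{\max(1,s)}^2\varphi_t(s,r)\,dt.$$
If $s\leq\f12$ or $r\geq1$, then $\bar\varphi\leq\min(1,r^2)$, so this region contributes at most $5\cF(2)$. In the remaining region, $1-e^{-a}\leq a^{3/4}$ gives $\bar\varphi\lesssim r^{3/2}$. Using $|\ur|r^{-1/2}\leq|u|^{1/2}|\nabla u|^{1/2}$ and the inequalities of Young and Sobolev, we get
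$$\int_{\{r<1\}}q|\ur|r^{\f12}drdz\lesssim\int_{\{r<1\}}\bigl(|\nabla u|^2+|u|^2+|u|^{\f{10}3}\bigr)dx\lesssim(1+E^{\f23})(E+D).$$
Integrating over $[\f12,2]$ and applying \eqref{crude} proves part (ii).

\subsection{The proof of \eqref{circ}}
Let $t>2R_*^2$, and let $R>R_*$ be a power of two. By \eqref{stretch} and \eqref{Y},
\begin{equation}\label{tail}
\iint_{\{s<t\}\setminus\cC_R}q\f{|\ur|}r\varphi_t\,drdzds\lesssim(1+N_0)^{C_*}\delta(R)\Lambda(t).
\end{equation}
For $t\geq2R^2$ the integral over $\cC_R$ is finite as well. By \eqref{signed} and dominated convergence, the error term in \eqref{circ} then equals
$$e(t)=\int_0^t\!\!\int_\Omega\ot\ur\pa_r\varphi_t.$$
As $t\to\infty$, we have $tr^{-1}\pa_r\varphi_t\to\f12$ uniformly on $\cC_R$, and $t\Lambda(t)\to J=\f14\int r^2d\mu_0\in(0,\infty]$. Consequently
$$\limsup_{t\to\infty}\f{|e(t)|}{\Lambda(t)}\lesssim(1+N_0)^{C_*}\delta(R)+\f{|I_R|}J,\qquad I_R=\iint_{\cC_R}r\,\ot\ur\,drdzds.$$
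If $J=\infty$, we conclude by letting $R\to\infty$.

If $J<\infty$, it remains to show that $I_R\to0$. Multiplying \eqref{tail} by $t$ and using Fatou's lemma, we see that $rq|\ur|$ is integrable on $(0,\infty)\times\Omega$. So it suffices to prove $\int_\Omega r\,\ot\ur=0$ for almost every time $s$. The identity $\ot\ur=\f12\pa_z|\wt u|^2-\dive(\uz\wt u)$ and \eqref{ER} give, for large $L$,
$$\Bigl|\int_{\R^3}\ot\ur\,\zeta(r/L)\,dx\Bigr|\lesssim E_L(s)\lesssim n(L)\log\f{L^2}s.$$
The right side tends to zero, because $J<\infty$ implies $n(L)=O(L^{-1/10})$. Theorem \ref{main} is proved.

\subsection{The proof of Corollary \ref{cor}}
Let $t>t_*=4R_*^2$. By Proposition \ref{propgood}, $u$ is regular on $[3t/4,t]\times\R^3$, and $\sqrt t\,|\wt u|+t|\ur|/r\lesssim1$ there. Lemma \ref{lemmoser} with $\lambda=\sqrt t/2$ and \eqref{Y} give
\begin{equation}\label{qinf}
q(t,r,z)\lesssim\f r{t(r+\sqrt t)}(1+N_0)^{C_*}\Lambda(t).
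\end{equation}
Interpolation with \eqref{Y} bounds $\|q(t)\|_{L^p(\Omega)}$. By \eqref{BS} and \eqref{kernel}, $\|\wt u\|_{L^\infty}^2\lesssim\|q\|_{L^1(\Omega)}\|q\|_{L^\infty}$. This proves \eqref{Lp}.

Assume now that $\ot_0\in L^{3/2}$. In the rest of this proof, $O(\cdot)$ may depend on the data. Define $S(t)$ by $(S(t)f)e_\theta=e^{t\Delta}(fe_\theta)$. We have $(\dive_*V)e_\theta=\curl(V^ze_r-V^re_z)$ and $e^{t\Delta}r^{-1}\lesssim r^{-1}$. The gradient bound for the heat kernel thus gives
\begin{equation}\label{semi}
\|S(t)\dive_*V\|_X\lesssim t^{-\f12}\|V\|_X\quad\text{for }X=L^{\f32}\text{ and }X=L^1(\Omega).
\end{equation}

Let $R>2R_*$ be a large power of two, and put $\chi=1-\zeta(r/R)\zeta(t/R^2)$, which vanishes on $\cC_R$. Let $b=\wt u$ outside $\cC_R$ and $b=0$ on $\cC_R$. By \eqref{point}, $|b|\lesssim\delta(R)t^{-1/2}$, and $q\lesssim t^{-1}$ outside $\cC_R$. By \eqref{Y}, used at the times $R^2$ and later, the integrals of $q$ over the time slices of the complement of $\cC_R$ are uniformly bounded. So $w=\chi\ot$ lies in $L^\infty(0,\infty;L^1(\Omega))$. It solves
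$$\pa_tw-\bigl(\pa_r^2+\pa_z^2+\f1r\pa_r-\f1{r^2}\bigr)w=\dive_*(V-bw)+f,$$
where
$$V=\Bigl(-2\ot\pa_r\chi,\ \f{\chi|\ut|^2}r\Bigr),\qquad f=\ot\Bigl(\pa_t\chi+\ur\pa_r\chi+\pa_r^2\chi-\f1r\pa_r\chi\Bigr).$$
The bounds just listed, \eqref{qinf}, and $\|\chi q/r\|_{L^{3/2}}\lesssim\|\chi q/r\|_{L^\infty}^{1/3}\|\chi q\|_{L^1(\Omega)}^{2/3}$ show the following. For $t\leq2R^2$ we have $\|V\|_{L^{3/2}}=O(t^{-1/3})$ and $\|f\|_{L^{3/2}}=O(t^{-5/6})$. For $t>2R^2$ we have $f=0$ and $\|V\|_{L^{3/2}}=O(t^{-1/2}\Lambda(t))$.

The functions $w$, $bw$, $V$, $f$ are bounded for $t\geq s_0>0$, and $w$ vanishes near the singular set. We write Duhamel's formula from time $s_0$ and let $s_0\to0$, using narrow convergence. This gives $w=w_1+\cT w$, with
$$w_1(t)=S(t)(\chi(0)\ot_0)+\int_0^tS(t-s)(\dive_*V+f)\,ds,\quad\cT w(t)=-\int_0^tS(t-s)\dive_*(bw)\,ds.$$

Let $\mathcal X$ be the space of bounded functions $(0,\infty)\to L^{3/2}$ that tend to zero at infinity. The heat flow of an $L^{3/2}$ field tends to zero in $L^{3/2}$. Hence $w_1\in\mathcal X$, by \eqref{semi} and dominated convergence. Again by \eqref{semi}, $\cT$ has norm at most $C\delta(R)$ both on $\mathcal X$ and on $L^\infty(0,\infty;L^1(\Omega))$. We take $R$ so large that $C\delta(R)\leq\f12$. In the identity
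$$w=\sum_{k<K}\cT^kw_1+\cT^Kw,$$
the sum converges in $\mathcal X$ as $K\to\infty$, and the remainder tends to zero in $L^\infty(0,\infty;L^1(\Omega))$. Thus $w\in\mathcal X$, so $\|\ot(t)\|_{L^{3/2}}\to0$. Interpolation with $t\|\ot(t)\|_{L^\infty}\to0$ finishes the proof.

\appendix

\section{Existence of weak solutions}\label{app}

\begin{prop}
For every finite measure $\ot_0$ on $\Omega$ and every $\ut_0\in L^2(\Omega)$, there is a weak solution in the sense of Definition \ref{def}.
\end{prop}

\begin{proof}
\noindent$\bullet$ {\bf Approximate solutions.} By truncation and mollification, choose $\ot_{0,k},\ut_{0,k}\in C_c^\infty(\Omega)$ which converge to the data in $\mathcal D'(\Omega)$ and satisfy $N_{0,k}\leq N_0$. As in Section \ref{secbasic}, $\mu_{0,k}\to\mu_0$ narrowly. Hence $n_k(R)\to n(R)$ for each $R$.

The corresponding velocities belong to all the spaces $H^s(\R^3)$. Leray's construction \cite{Le} with a radial mollifier preserves the symmetry, and gives global finite energy solutions $u_k$ satisfying (a) and (b). For a short time $u_k$ coincides with the classical solution. There the proof of Lemma \ref{lemdual} can be started at $s_0=0$, and it gives
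$$N_k(t)\leq N_{0,k}+5\int_0^t\!\!\int_\Omega q_k\f{|\ur_k|}r
\leq N_{0,k}+C\int_0^t\bigl(\|\nabla^2u_k\|_{L^2}\|\nabla u_k\|_{L^2}+\|u_k\|_{L^\infty}\|\nabla u_k\|_{L^2}^2\bigr).$$
So $u_k$ satisfies (c), and all the estimates above apply to it.

\noindent$\bullet$ {\bf Passage to the limit.} Proposition \ref{propE} with large $R$ bounds $u_k$ in $L^\infty(I;L^2(\psi))$ and $\nabla u_k$ in $L^2(I;L^2(\psi))$, for every compact $I\subset(0,\infty)$. By \eqref{FP}, $\pa_tu_k$ is bounded in $L^{3/2}(I;W^{-1,3/2}_{\rm loc})$. The Aubin-Lions and Arzel\`a-Ascoli theorems give a subsequence such that $u_k\to u$ in $L^3_{\rm loc}$ and $u_k(t)\rightharpoonup u(t)$ in $L^2(\psi)$ for every $t>0$. The limit satisfies (a). Moreover $u_k\otimes u_k\rightharpoonup u\otimes u$ in $L^{3/2}(I;L^{3/2}(\psi^{3/2}))$, so the pressures converge weakly in this space to $\sum R_iR_j(u^iu^j)$. Thus (b) passes to the limit.

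\noindent$\bullet$ {\bf The initial condition.} For small $t$ we have $n(\sqrt t)<\ve_0$, so \eqref{almost} applies to $u_k$ at time $t$ when $k$ is large. By lower semicontinuity $u$ satisfies \eqref{almost} too, and therefore $\limsup_{t\to0}N(t)\leq N_0$.

Finally, given $\xi\in C_c^\infty(\Omega)$, test \eqref{NS} with the divergence-free fields $\curl(r^{-1}\xi e_\theta)$ and $r^{-1}\xi e_\theta$. By \eqref{ER}, for small $t$ and uniformly in $k$,
$$\Bigl|\int_\Omega(\ot_k(t)-\ot_{0,k})\xi\Bigr|+\Bigl|\int_\Omega(\ut_k(t)-\ut_{0,k})\xi\Bigr|
\leq C_\xi\int_0^t\bigl(1+\|u_k\|_{L^2(\psi)}^2\bigr)\leq C_{\xi,N_0}\,t\log\f1t.$$
Letting $k\to\infty$ and then $t\to0$ proves (c).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} Z. Bradshaw and T.-P. Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations, arXiv:1907.00256.

\bibitem{BG} H. Brezis and T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, {\it Nonlinear Anal.} {\bf 4} (1980), 677--681.

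\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, {\it Comm. Pure Appl. Math.} {\bf 35} (1982), 771--831.

\bibitem{Co} P. Constantin, Navier-Stokes equations and area of interfaces, {\it Comm. Math. Phys.} {\bf 129} (1990), 241--266.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, $L_{3,\infty}$-solutions of Navier-Stokes equations and backward uniqueness, {\it Russian Math. Surveys} {\bf 58} (2003), 211--250.

\bibitem{FS} H. Feng and V. \v{S}ver\'ak, On the Cauchy problem for axi-symmetric vortex rings, {\it Arch. Ration. Mech. Anal.} {\bf 215} (2015), 89--123.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, Weighted energy estimates for the incompressible Navier-Stokes equations and applications to axisymmetric solutions without swirl, arXiv:2010.00868.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, {\it Ann. Inst. Fourier} {\bf 53} (2003), 1387--1424.

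\bibitem{GS} Th. Gallay and V. \v{S}ver\'ak, Remarks on the Cauchy problem for the axisymmetric Navier-Stokes equations, {\it Confluentes Math.} {\bf 7} (2015), 67--92.

\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, An $\epsilon$-regularity criterion and estimates of the regular set for Navier-Stokes flows in terms of initial data, arXiv:2006.13145.

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v{S}ver\'ak, Liouville theorems for the Navier-Stokes equations and applications, {\it Acta Math.} {\bf 203} (2009), 83--105.

\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry, {\it Zap. Nauchn. Sem. LOMI} {\bf 7} (1968), 155--177.

\bibitem{Le} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, {\it Acta Math.} {\bf 63} (1934), 193--248.

\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

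\bibitem{Lin} F. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, {\it Comm. Pure Appl. Math.} {\bf 51} (1998), 241--257.

\bibitem{Liu} Y. Liu, Long-time asymptotics of axisymmetric Navier-Stokes equations in critical spaces, arXiv:2103.11200.

\bibitem{LZ} Y. Liu and P. Zhang, On the global well-posedness of 3-D axi-symmetric Navier-Stokes system with small swirl component, arXiv:1702.06279.

\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} {\bf 139} (2007), 555--579.

\bibitem{SW} C. Seis and D. Winkler, Fine large-time asymptotics for the axisymmetric Navier-Stokes equations, arXiv:2311.03914.

\bibitem{Se} J. Serrin, On the interior regularity of weak solutions of the Navier-Stokes equations, {\it Arch. Rational Mech. Anal.} {\bf 9} (1962), 187--195.

\bibitem{St} E. M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.

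\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, {\it J. Appl. Math. Mech.} {\bf 32} (1968), 52--61.

\bibitem{Vi} Q. Vila, Time-asymptotic study of a viscous axisymmetric fluid without swirl, arXiv:2205.11862.

\end{thebibliography}

\end{document}
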